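\documentclass[twocolumn,aps,prl,amsmath]{revtex4}
\usepackage{amssymb}

\begin{document}
\title{Counting edge states across the localization transition of one-dimensional optical superlattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Chern number of a gap in a one-dimensional superlattice counts the edge levels that cross the gap during a full cycle of the lattice phase. It does not say how many edge states exist at a given phase. We solve this counting problem for the semi-infinite Aubry-Andr\'e-Harper chain with hopping $t$ and modulation $V$. For $V\le 2t$ and any irrational wavelength ratio, every gap holds an edge state for exactly half of the phases. Almost every chain then has infinitely many edge states, and no potential on finitely many boundary sites can make their number finite. For $V>2t$ the fraction of phases tends to zero as the Chern number grows. If the ratio is also Diophantine, the total number of edge states is finite outside a set of phases of Hausdorff dimension zero. The localization transition, which changes no Chern number, is therefore also a transition from infinitely many to finitely many edge states.
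\end{abstract}

\maketitle

{\it Introduction.-} Bichromatic optical lattices give access to two features of the Aubry-Andr\'e-Harper model. One is the localization transition at $V=2t$ \cite{Aubry,Jito,Roati}. The other is topological. Lang, Cai and Chen \cite{LCC} and Kraus {\it et al.} \cite{Kraus} found that the gaps of this chain carry the Chern numbers of the Hofstadter problem \cite{TKNN}, with the lattice phase $\delta$ acting as a second momentum, and that an open chain has edge states in these gaps. Reference \cite{LCC} also showed how to read the Chern numbers from density plateaus. Bulk-edge correspondence makes the link exact: the net number of edge levels crossing a gap in one cycle of $\delta$ is its Chern number \cite{Hatsugai,Prodan,KP}. For an irrational wavelength ratio, all gaps allowed by the labelling are now known to be open \cite{AYZ,BF}.

These results concern the whole cycle, whereas a given sample has a single $\delta$. Madsen, Bergholtz and Brouwer showed that a boundary potential can then expel the edge state from a chosen gap \cite{Madsen}. In a periodic chain, each gap has one Dirichlet level, which belongs to the left half-chain, to the right half-chain, or to a band edge \cite{Hatsugai,Teschl}. Inverse spectral theory carries this description over to the extended phase at Diophantine ratios \cite{SY,LYZZ}. To our knowledge, neither the number of edge states of a single incommensurate chain nor its dependence on localization has been determined.

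In this work we show that this number is almost surely infinite for $V\le2t$ at every irrational ratio, and almost surely finite for $V>2t$ at every Diophantine ratio. We also obtain the exact probability that a given gap is occupied when $V\le 2t$, and a version of bulk-edge correspondence for arbitrarily short intervals of $\delta$. All results are proved analytically.

{\it Quasi-periodic lattices.-} Consider fermions with hopping $-t$ in the potential $V\cos(2\pi\alpha n+\delta)$, with $\alpha$ irrational. Put $\lambda=V/2t>0$ and $\theta=\delta/2\pi\in\mathbb R/\mathbb Z$. In units of $t$, and after the change $u_n\to(-1)^nu_n$, the eigenvalue equation is
\begin{equation}
u_{n+1}+u_{n-1}+2\lambda\cos[2\pi(\theta+n\alpha)]u_n=Eu_n. \label{Harper}
\end{equation}
Let $H_\theta$ be the corresponding operator on the full line. Its spectrum $\Sigma$ is independent of $\theta$ and is the support of $d\bar n$, where $\bar n(E)$ is the filling at Fermi energy $E$. A {\it gap} is a bounded component of $\mathbb R\setminus\Sigma$. In a gap, $\bar n\equiv m\alpha \pmod 1$ for a nonzero integer $m$ \cite{JM,DF}. This integer is the Chern number $\partial\bar n/\partial\alpha$, and it determines the gap, which we call $\Delta_m$.

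The semi-infinite chain $H^W_\theta$ lives on $n\ge1$, with $u_0=0$ and an extra real potential $W_n$ on the sites $1\le n\le R$. We call $W$ the {\it termination}. An {\it edge state} is an eigenstate of $H^W_\theta$ with energy outside $\Sigma$. Let $\mathcal N(\theta)$ be the number of edge states. Let $S_m$ be the set of phases with an edge state in $\Delta_m$, and $p_m$ its Lebesgue measure. The set $S_m$ is open because isolated eigenvalues are stable. We call $\alpha$ Diophantine if ${\rm dist}(k\alpha,\mathbb Z)\ge c|k|^{-\kappa}$ for some $c,\kappa>0$ and all integers $k\neq0$. This includes the golden mean and almost every $\alpha$.

\medskip\noindent{\bf Theorem.} {\it Let $\alpha$ be irrational.

(A) Let $\lambda\le1$. If $W=0$, then $p_m=1/2$ for every gap. For almost every $\theta$, and simultaneously for all terminations, the edge-state energies accumulate at every point of $\Sigma$. In particular $\mathcal N(\theta)=\infty$.

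(B) Let $\lambda>1$. If $W=0$, then $p_m\to0$ as $|m|\to\infty$. If $\alpha$ is Diophantine, then for each fixed $W$ there are $C,c,\sigma>0$ such that
\begin{equation}
p_m\le C e^{-c|m|^\sigma}. \label{pm}
\end{equation}
In this case the mean $\int\mathcal N d\theta$ is finite, and the set where $\mathcal N=\infty$ has Hausdorff dimension zero. The mean diverges as $\lambda\downarrow1$.

(C) Fix any $\lambda$, any $W$ and any interval $I$ of phases. In all but finitely many gaps, every energy is an edge-state energy for some $\theta\in I$. Consequently $\mathcal N=\infty$ on a dense $G_\delta$ set of phases.}
\medskip

Let $A_\ell(E,\theta)$ be the transfer matrix of Eq.~(\ref{Harper}) over $\ell$ sites and $\gamma(E)$ its Lyapunov exponent. Besides the standard theory of ergodic operators \cite{DF}, we use three known facts.

(F1) $\Sigma$ is a Cantor set \cite{AJ}.

(F2) $\gamma$ is continuous and equals $\max(0,\ln\lambda)$ on $\Sigma$ \cite{BJ}.

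(F3) If $\lambda>1$ and $\alpha$ is Diophantine, then $|\Delta_m|\le Ce^{-c|m|}$ \cite{LYZZ}. Moreover, there is $\tau\in(0,1)$ such that $\|A_\ell(E,\theta)\|\le\lambda^\ell e^{C\ell^{1-\tau}}$ for all $\ell\ge1$, all $\theta$ and all $E\in\Sigma$ \cite{GS01,GSV}.

Constants $C,c>0$ may change from line to line. They depend only on $\alpha$, $\lambda$ and $W$.

{\it Boundary angles.-} We describe a real solution by its angle $\varphi\in\mathbb R/\pi\mathbb Z$, defined by $(u_0,u_1)=r(\cos\varphi,\sin\varphi)$. The condition $u_0=0$ reads $\varphi=\pi/2$. Write $[f,g]_n=f_ng_{n+1}-f_{n+1}g_n$. If $f$ and $g$ are solutions at energies $E'$ and $E$, then
\begin{align}
[f,g]_0&=r_fr_g\sin(\varphi_g-\varphi_f),\nonumber\\
[f,g]_n-[f,g]_{n-1}&=(E-E')f_ng_n. \label{Wr}
\end{align}

For $E\notin\Sigma$ there are solutions $u^\pm$ that decay at $\pm\infty$ with rate $\gamma(E)$. Their angles $\varphi_\pm(E,\theta)$ are continuous and distinct \cite{DF}. They are also {\it covariant}: the angle on the bond $(n,n+1)$ at phase $\theta$ is the angle on $(0,1)$ at phase $\theta+n\alpha$. Summing Eq.~(\ref{Wr}) with $r=1$ gives
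\[
\partial_E\varphi_+=-\sum_{n\ge1}(u^+_n)^2<0,\quad
\partial_E\varphi_-=\sum_{n\le0}(u^-_n)^2>0 .
\]
In a gap $(a,b)$, choose real lifts with $D=\varphi_+-\varphi_-\in(0,\pi)$. Values at $a$ and $b$ will denote limits from inside the gap. Monotonicity gives
\begin{equation}
\varphi_-(a)<\varphi_-(b)\le\varphi_+(b)<\varphi_+(a)\le\varphi_-(a)+\pi. \label{order}
\end{equation}
Thus $\varphi_+$ and $\varphi_-$ sweep two disjoint open arcs $I_+$ and $I_-$ of the circle. We call the gap {\it fully swept} at $\theta$ if $D(a)=\pi$ and $D(b)=0$. The two arcs then cover the circle except for their endpoints.

For $W=0$, the gap has an edge state exactly when $\pi/2\in I_+$, and it has at most one. There is none outside the convex hull of $\Sigma$. A termination has rank at most $R$, so in general each component of $\mathbb R\setminus\Sigma$ holds at most $R+1$ edge states.

The solution of the terminated chain with $u_0=0$ and $u_1=1$ is $u_{\ell+1}=Q_\ell(E,\theta)$, where $Q_\ell$ is the determinant of $E-H_\theta^W$ on the sites $1,\dots,\ell$. It is a trigonometric polynomial in $\theta$ of degree $\ell$, whose extreme coefficients have modulus $\lambda^\ell$. This has the following consequence.

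\medskip\noindent{\bf Lemma 1.} {\it At a fixed energy, a measurable covariant family of nonzero solutions of Eq.~(\ref{Harper}) has $u_0u_1\ne0$ for almost every $\theta$.}
\medskip

Indeed, suppose $u_0=0$ on a set of positive measure. By Poincar\'e recurrence there is $k\ge2$ such that $u_0=u_k=0$ on a set of positive measure. The trigonometric polynomial $Q_{k-1}$, taken with $W=0$, would vanish on that set, which is impossible. Covariance gives the same conclusion for $u_1$.

{\it Extended and critical phases.-} We first bound the unswept part of the circle by the Lyapunov exponent. The link between a vanishing exponent and the merging of two invariant directions is familiar from the theory of quasi-periodically forced maps \cite{Herman,Jager}. We need the following quantitative form.

\medskip\noindent{\bf Lemma 2.} {\it If $E\neq E'$ lie in the same gap and $\varepsilon=|E-E'|$, then}
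\begin{equation}
\int_0^1\!\ln\!\Big[1+\frac{\varepsilon\sin^2\!\varphi_+(E)\,\sin D(E')}{1+\varepsilon}\Big]d\theta\le2\gamma(E'). \label{key}
\end{equation}

To prove it, take $w=u^+(E)$, $f=u^+(E')$ and $g=u^-(E')$, with $r=1$ and with the lifts of Eq.~(\ref{order}). Set
\[
x_n=[f,w]_n/[g,w]_n .
\]
By Eq.~(\ref{order}) the three directions are distinct at every phase, so by compactness they are uniformly transversal. Hence $|x_n|$ is comparable to $\|(f_n,f_{n+1})\|/\|(g_n,g_{n+1})\|$, and $n^{-1}\ln|x_n|\to-2\gamma(E')$. The ratio $\rho(\theta)=x_0/x_1$ is continuous and independent of normalizations, and $x_n/x_{n+1}=\rho(\theta+n\alpha)$. The ergodic theorem gives
\begin{equation}
\int_0^1\ln|\rho|\,d\theta=2\gamma(E'). \label{rho}
\end{equation}
Using Eq.~(\ref{Wr}) and the identity $g_1[f,w]_0-f_1[g,w]_0=w_1[f,g]_0$, we find
\[
\rho-1=\frac{(E'-E)\,w_1^2\sin D(E')}{[g,w]_0\,[f,w]_1}.
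\]
Here $0<[g,w]_0\le1$ by Eq.~(\ref{order}), and $|[f,w]_1|\le1+\varepsilon$ by Eq.~(\ref{Wr}). Furthermore,
\[
[f,w]_1=(E'-E)\sum_{n\ge2}f_nw_n
\]
has the sign of $E'-E$ when $E'$ is close to $E$. It is continuous in $E'$ and does not vanish for $E'\neq E$, so it has that sign throughout the gap. Therefore
\[
\rho\ge1+\varepsilon w_1^2\sin D(E')/(1+\varepsilon).
\]
Since $w_1=\sin\varphi_+(E)$, Eq.~(\ref{rho}) proves the lemma.

Now let $\lambda\le1$. Fix $E$ and let $E'$ tend to $a$ or $b$. The right side of Eq.~(\ref{key}) tends to zero by (F2), and $\sin\varphi_+(E)\ne0$ almost everywhere by Lemma 1. Hence $\sin D(a)=\sin D(b)=0$ almost everywhere. Since $D(a)>0$ and $D(b)<\pi$, {\it every gap is fully swept for almost every $\theta$.}

Take $W=0$. The condition $\pi/2\in I_-$ says that the half-chain $n\le-1$ has an edge state in $\Delta_m$. The reflection $n\to-n$ sends $\theta$ to $-\theta$, so this happens exactly for $\theta\in-S_m$. The sets $S_m$ and $-S_m$ are therefore disjoint, for any $\lambda$. For $\lambda\le1$, the endpoints of the arcs define covariant solutions at the energies $a$ and $b$. By Lemma 1 they differ from $\pi/2$ almost everywhere. Thus $S_m\cup(-S_m)$ has full measure, and $p_m=1/2$.

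This alone does not give $\mathcal N=\infty$ almost surely, because the events $S_m$ are not independent. We obtain that conclusion by cutting one infinite chain at many places.

Fix $R$ and an open interval $J$ that meets $\Sigma$. Let $B$ be the set of phases for which {\it some} termination of range $R$ leaves no edge state in $J$. If $W$ is restricted to a compact set, the corresponding set of phases is closed, so $B$ is measurable. Suppose that $B$ has positive measure. Using (F1), shrink $J$ so that it still meets $\Sigma$ and its endpoints lie in $\Sigma$. Then $J\setminus\Sigma$ is a union of gaps and is dense in $J$.

By ergodicity we can choose $\theta$ such that all gaps are fully swept and
\[
\theta+k\alpha\in B,\qquad -(\theta+j\alpha)\in B
\]
for infinitely many $k<-R$ and infinitely many $j>R+1$. Only such $k$ and $j$ are used below.

For each $k$, terminate the half-chain $n>k$ so that it has no edge state in $J$. Let $\chi_k(E)$ be the angle, on the bond $(0,1)$, of its solution with $u_k=0$. Define $\eta_j(E)$ in the same way for the half-chain $n<j$, using the reflected termination. These angles are continuous for all real $E$. By Eq.~(\ref{Wr}), $\chi_k$ increases strictly and $\eta_j$ decreases strictly. The absence of edge states means that $\chi_k\ne\varphi_+$ and $\eta_j\ne\varphi_-$ on $J\setminus\Sigma$.

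In a gap $(a,b)\subset J$, choose the lift with $0<\chi_k-\varphi_+<\pi$. For every $E$ in the gap,
\[
\varphi_+(a)\le\chi_k(a)\le\chi_k(E)\le\chi_k(b)\le\varphi_+(b)+\pi .
\]
So $\chi_k(E)\notin I_+$, and in the same way $\eta_j(E)\notin I_-$. Since the gap is fully swept, all $\chi_k(E)$ lie in the closure of $I_-$ and all $\eta_j(E)$ lie in the closure of $I_+$. It follows that

\smallskip\noindent
$(*)$ {\it $\chi_k,\eta_j,\chi_{k'},\eta_{j'}$ are never four distinct points that occur in this order around the circle, in either orientation.}
\smallskip

\noindent Such an alternation is an open condition on $E$, and the gaps are dense in $J$. Hence $(*)$ holds for every $E\in J$, including energies in $\Sigma$.

On the other hand, the energies at which $\chi_k$ takes a prescribed value are the eigenvalues of a finite chain. Up to a change of bounded rank, this chain is $H_\theta$ restricted to $k<n\le0$. Their number in an open interval $U$ is therefore $|k|\int_Ud\bar n+o(|k|)$, which diverges with $|k|$ if $U$ meets $\Sigma$. The same holds for $\eta_j$.

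Fix $k$ and $j$, and take $|k'|$ so large that $\chi_{k'}$ and $\chi_k$ are not identical on $J$. Neither is identical to $\eta_j$, which moves in the opposite direction. Two of these three angles agree only at the zeros of a nonzero polynomial in $E$, namely their Wronskian. So all three are distinct at some $E_0\in J\cap\Sigma$. Choose an angle $\omega$ such that $\chi_k,\eta_j,\chi_{k'},\omega$ alternate at $E_0$. They still alternate on an open interval $U\subset J$ around $E_0$. For large $j'$ we have $\eta_{j'}(E)=\omega$ at some $E\in U$, which contradicts $(*)$.

Thus $B$ has measure zero. Taking the union over all $R$ and all $J$ with rational endpoints completes the proof of (A).

{\it Localized phase.-} Let $\lambda>1$. We first take $W=0$ and any irrational $\alpha$. Suppose that $p_m\ge p>0$ for infinitely many gaps. Their lengths tend to zero, so a subsequence of them converges to a point $E_0\in\Sigma$. Since $\gamma(E_0)>0$, the Oseledets theorem supplies covariant decaying directions $\varphi_\pm(E_0,\theta)$, which are distinct almost everywhere.

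If $E_i\notin\Sigma$ and $E_i\to E_0$, then $\varphi_\pm(E_i,\cdot)\to\varphi_\pm(E_0,\cdot)$ in measure. This is a known consequence of the continuity of $\gamma$ \cite{BP}, and we recall the argument. Lift $d\theta$ to the graph of $\varphi_\pm(E_i,\cdot)$. Any weak limit of these measures is invariant under the projective transfer map at $E_0$, so it is a mixture of the two Oseledets graphs. By (F2) its mean logarithmic expansion is $\mp\gamma(E_0)$, so only the graph of $\varphi_\pm(E_0,\cdot)$ contributes. Weak convergence of graphs to a graph is convergence in measure.

The diagonal Green function is
\[
G(E,\theta)=\langle0|(H_\theta-E)^{-1}|0\rangle
=\frac{\cos\varphi_+\cos\varphi_-}{\sin(\varphi_+-\varphi_-)} .
\]
It increases strictly with $E$ in a gap and vanishes at an edge state. In each gap of our subsequence, choose interior energies $a'<b'$ that enclose the edge state for a set of phases of measure at least $p/2$. On that set $G(a')<0<G(b')$. But $G(a',\cdot)$ and $G(b',\cdot)$ converge in measure to the same function, given by the above formula at $E_0$. That function is finite almost everywhere, and nonzero almost everywhere by Lemma 1. This contradiction proves $p_m\to0$.

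Next let $\alpha$ be Diophantine and fix any $W$. We show that an edge state in a narrow gap forces a determinant to be exceptionally small at an endpoint of that gap.

Let $u$ be an edge state at $E'\in\Delta_m$, normalized by $u_1=1$. Let $E$ be the nearest endpoint of $\Delta_m$ and $d=|E-E'|={\rm dist}(E',\Sigma)$. Extend $u$ by zero to $n\le0$. Then $(H_\theta-E')u$ is supported on $0\le n\le R$ and has norm at most $C$. The spectral theorem gives $d\|u\|\le C$, so
\begin{equation}
|Q_\ell(E',\theta)|\le C/d\quad\hbox{for all }\ell. \label{small}
\end{equation}

By (F3) there is $\ell_0$ with $\sup_\theta\|A_{\ell_0}\|<\lambda^{1.1\ell_0}$ on $\Sigma$. By continuity this bound persists in a complex neighborhood of $\Sigma$. Submultiplicativity and Cauchy's estimate then give $|\partial_EQ_\ell|\le C\lambda^{1.1\ell}$ in a fixed smaller neighborhood, for all $\ell$ and $\theta$.

For large $|m|$, choose $\ell$ with $\lambda^{-(\ell+1)/2}<d\le\lambda^{-\ell/2}$. Since $d\le|\Delta_m|$, (F3) gives $\ell\ge c_1|m|$ for a constant $c_1>0$. Equation (\ref{small}) now yields
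\[
|Q_\ell(E,\theta)|\le C\lambda^{\ell/2}+C\lambda^{0.6\ell}\le\lambda^{2\ell/3}.
\]
Define $B_\ell(E)=\{\theta:|Q_\ell(E,\theta)|\le\lambda^{2\ell/3}\}$. For all large $|m|$ we have shown that
\begin{equation}
S_m\subset\bigcup_{\ell\ge c_1|m|}\ \bigcup_{E\in\partial\Delta_m}B_\ell(E). \label{cover}
\end{equation}
The point of this inclusion is that the two energies on the right do not depend on $\theta$.

It remains to bound the measure of $B_\ell(E)$. For $W=0$ this is the large deviation theorem for determinants \cite{GS08,GSV}. The following short argument covers all $W$. For $E\in\Sigma$ put
\[
\Phi(\theta)=\ln|Q_\ell(E,\theta)|-\ell\ln\lambda .
\]
By (F3), $\Phi\le K:=C\ell^{1-\tau}$ for real $\theta$. The maximum principle then gives $\Phi(\theta+iy)\le K+2\pi\ell|y|$. Jensen's formula and the size of the extreme coefficients give $\int\Phi\,d\theta\ge0$, as in Herman's bound \cite{Herman}.

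For large $\ell$, divide the circle into intervals of length $h=1/\lceil(\ell/K)^{1/2}\rceil$. The function $K-\Phi$ is nonnegative and has integral at most $K$. Each interval therefore contains a point $\theta_0$ with $\Phi(\theta_0)\ge-K/h$. On the complex disk of radius $2eh$ around $\theta_0$,
\[
\Phi-\Phi(\theta_0)\le K+4\pi e\ell h+K/h\le M:=C\sqrt{K\ell}.
\]
Cartan's estimate \cite{Levin} states that, for $0<\zeta<1$, such a bound implies
\[
\Phi-\Phi(\theta_0)\ge-M\,[2+\ln(3e/2\zeta)]
\]
on the disk of radius $h$, outside disks whose radii sum to at most $4\zeta h$. Take $\zeta=\exp(-c\sqrt{\ell/K})$ with $c$ small. For large $\ell$ we obtain $\Phi>-\frac13\ell\ln\lambda$ outside the excluded disks. Summing over the $1/h$ intervals gives
\begin{equation}
|B_\ell(E)|\le C\exp(-c\ell^{\tau/2}), \label{LD}
\end{equation}
uniformly in $E\in\Sigma$.

Equations (\ref{cover}) and (\ref{LD}) prove Eq.~(\ref{pm}) with $\sigma=\tau/2$. They also give
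\[
\int_0^1\mathcal N\,d\theta\le(R+1)\Big(2+\sum_mp_m\Big)<\infty .
\]
A phase with $\mathcal N=\infty$ lies in infinitely many $S_m$. By Eq.~(\ref{cover}) it lies, for arbitrarily large $\ell$, in one of the $O(\ell)$ sets $B_\ell(E)$ with $E\in\partial\Delta_m$ and $|m|\le\ell/c_1$. Each such set consists of $O(\ell)$ arcs, since $Q_\ell$ has degree $\ell$. The series $\sum_\ell\ell^2\exp(-sc\ell^{\tau/2})$ converges for every $s>0$, so these phases form a set of Hausdorff dimension zero.

Finally, (A) gives infinitely many edge states at $\lambda=1$ for almost every $\theta$. Any finite number of them persist, at positive distance from the bulk spectrum, under a small change of $\lambda$. Hence $\mathcal N(\theta)\to\infty$ almost everywhere as $\lambda\downarrow1$, and the mean diverges by Fatou's lemma. This completes (B).

{\it Topological invariant.-} We now let $\lambda>0$ be arbitrary and prove (C). Fix $E\in\Delta_m$ and lift $\varphi(\theta)=\varphi_+(E,\theta)$ to a continuous real function, so that $\varphi(\theta+1)=\varphi(\theta)+\pi\nu$ for an integer $\nu$.

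The step $(u_0,u_1)\mapsto(u_1,u_2)$ is a rotation by $-\pi/2$ followed by a shear that fixes the direction $\pi/2$. It therefore has a lift $F_\theta$, periodic in $\theta$, with
\begin{equation}
|F_\theta(\varphi)-\varphi+\pi/2|<\pi. \label{F}
\end{equation}
Covariance and continuity give $\varphi(\theta+\alpha)=F_\theta(\varphi(\theta))+\pi j$ for a constant integer $j$. By Sturm oscillation theory, the mean of $F_\theta(\varphi)-\varphi$ is $-\pi(1-\bar n)$. Averaging over $\theta$ gives $\nu\alpha\equiv\bar n\pmod1$, so $\nu=m$. This is the known identification of the Chern number with a winding number \cite{JM,Hatsugai}.

The winding is also spread evenly over the cycle. The function $\psi=\varphi-\pi m\theta$ is periodic. The difference $\psi(\theta+\alpha)-\psi(\theta)$ has mean zero, and by Eq.~(\ref{F}) its oscillation is at most $2\pi$. Its modulus is thus at most $2\pi$. If $s\equiv k\alpha\pmod1$, iteration gives
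\begin{equation}
|\varphi(\theta+s)-\varphi(\theta)-\pi ms|\le2\pi|k|. \label{local}
\end{equation}
The error is independent of the gap and of $\lambda$.

Let $\xi(\theta)$ be the angle, on the bond $(R,R+1)$, of the terminated solution with $u_0=0$. Equation (\ref{F}) holds for any on-site potential, so a continuous lift of $\xi$ has oscillation at most $2\pi R$. The energy $E$ is an edge-state energy exactly when
\[
\varphi(\theta+R\alpha)-\xi(\theta)\in\pi\mathbb Z .
\]
Choose $k$ and $s\equiv k\alpha$ with $0<s<|I|$. Across a subinterval of $I$ of length $s$, the left side changes by at least $\pi(|m|s-2|k|-2R)$ in modulus. It must therefore meet $\pi\mathbb Z$ whenever $|m|\ge(2|k|+2R+1)/s$.

This proves the first claim of (C). By (F1) there are infinitely many gaps, so the open set $\bigcup_{|m|>m_0}S_m$ is dense for every $m_0$. Baire's theorem gives the second claim.

Exceptional phases thus cannot be excluded on either side of the transition. For $\lambda>1$ they are dense by (C). For $\lambda\le1$ and $W=0$, the phases $\theta=0$ and $\theta=1/2$ have no edge state at all, because $S_m$ and $-S_m$ are disjoint.

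{\it Experimental detection.-} Each edge state decays exponentially, so it appears in a long finite chain with an exponentially small energy shift. A gap can be identified by its density plateau $\bar n\equiv m\alpha$ \cite{LCC}. The number $p_m$ is then the fraction of lattice phases at which a mode in that gap is bound to a chosen end, and it can be sampled with waveguide arrays of the kind used in Ref.~\cite{Kraus}. For a sharp boundary, (A) predicts exactly $1/2$ in every gap throughout $0<V\le2t$, including the critical point, with no adjustable parameter. For $V>2t$, (B) predicts that this fraction falls to zero in gaps of high Chern number.

The infinite count in (A) is consistent with the fragility found in Ref.~\cite{Madsen}. It does not protect the edge state of any particular gap. It says that, for almost every phase, no finite termination can empty all the gaps near any point of the spectrum. A finite experiment resolves only finitely many of these states.

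{\it Summary.-} We have counted the edge states of an incommensurate superlattice at a fixed lattice phase. For every Diophantine wavelength ratio, the number is almost surely infinite if $V\le2t$ and almost surely finite if $V>2t$. For every irrational ratio, the probability that a gap of large Chern number is occupied at a sharp boundary drops from exactly $1/2$ to $0$ at $V=2t$. We have not proved almost sure finiteness for $V>2t$ at non-Diophantine ratios, and that case remains open.

\end{document}
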